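\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\SO}{\mathscr O}
\newcommand{\SN}{\mathscr N}
\newcommand{\SE}{\mathscr E}
\newcommand{\SG}{\mathscr G}
\newcommand{\SI}{\mathscr I}
\newcommand{\SJ}{\mathscr J}
\newcommand{\SR}{\mathscr R}
\newcommand{\ST}{\mathscr T}
\newcommand{\SX}{\mathscr X}
\newcommand{\SZ}{\mathscr Z}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Degrees of deformations and canonical surfaces]{Degrees of deformations of finite morphisms and canonically embedded surfaces}
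\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29, 14J10, 14B10, 14D15}
\keywords{deformation of morphisms, canonical map, surfaces of general type, moduli}

\begin{abstract}
We give a first order criterion for an unobstructed finite morphism to projective space to deform to a birational one. It contains the rank criterion of Gallego, Gonz\'alez and Purnaprajna and yields the optimal rank bound. It is necessary and sufficient for curves and for double covers, and we show that necessity fails in general. A second criterion treats obstructed double covers. We then determine, for every degree and number of points, whether a canonical double cover of the plane blown up at general points deforms to an embedding, to a birational morphism, or only to double covers. We obtain nine families of canonically embedded surfaces, among them regular surfaces of degree $20$ in $\PP^5$, and answer two questions of the same authors.
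\end{abstract}

\maketitle

\section*{Introduction}

Let $\varphi:X\to\PP^N$ be a finite morphism from a smooth projective variety, of degree $n\ge2$ onto its image $Y$. We study when $\varphi$ deforms to a birational morphism, and we use the answer to construct canonically embedded surfaces.

When $Y$ is smooth, a first order deformation $\nu$ of $\varphi$ gives a homomorphism $\Psi_2(\nu)$ from the conormal bundle of $Y$ to the trace--zero module of $X\to Y$ (see \cite{Gon}). Gallego, Gonz\'alez and Purnaprajna proved in \cite[Theorem 1.4]{GGP10} that an unobstructed $\varphi$ deforms to a birational morphism if some $\Psi_2(\nu)$ has rank greater than $n/2-1$. In \cite{GGP13} they showed that a surjective $\Psi_2(\nu)$ gives an embedding. These are the criteria used in later work such as \cite{BGMR} and \cite{MR}. Neither can apply if $n>2\operatorname{codim}Y+1$.

In Section~\ref{s1} we attach a linear map $\Psi_g$ to each factorization $X\xrightarrow{g}Z\to\PP^N$ of $\varphi$, allowing $Y$ to be singular. An unobstructed $\varphi$ deforms to a birational morphism as soon as $\Psi_g\neq0$ for all $g$ of degree greater than $1$ (Theorem~\ref{criterion}). It follows that rank $n/p$ suffices, where $p$ is the least prime factor of $n$, and this bound is optimal. If the cover has no intermediate covers, rank $1$ suffices. For curves, for double covers, and more generally under a vanishing hypothesis, the criterion is also necessary and gives the exact degree of the general deformation. One would like necessity to hold for every unobstructed morphism. We disprove this in Theorem~\ref{counter}, with a triple cover whose obstruction space is zero.

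In Section~\ref{s2} we replace unobstructedness, for double covers, by a weaker condition on the dimension of a space of double structures (Theorem~\ref{obstructed}).

Section~\ref{s3} concerns canonical double covers of $\PP^2$ blown up at $s$ points and embedded by the curves of degree $d$ through them. For general points, \cite[Theorem 3.14]{GGP10} finds seven pairs $(d,s)$ for which the cover deforms to a birational morphism, and an embedding is obtained there only for $(3,5)$. That article leaves open the pairs $(5,12)$ and $(6,17)$, as well as a strip of pairs for which the existence of the cover was undecided. Theorem~\ref{general} treats every pair for which the cover exists. Exactly nine pairs give birational deformations, the new ones being $(5,15)$ and $(6,18)$. All nine give embeddings except $(3,6)$ and $(4,10)$, whose invariants forbid it. For $(5,12)$ and $(6,17)$ the general cover stays of degree $2$, which answers \cite[Question 3.19]{GGP10}. However, special covers of these two types are obstructed and do deform to embeddings (Theorem~\ref{special}). Altogether we get the following moduli components, of dimension $\mu$, whose general points are regular, canonically embedded surfaces.

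\begin{center}\small
\begin{tabular}{|c|c||c|c|c||c|}
\hline
$d$&$s$&$p_g$&$c_1^2$&$\mu$&points\\ \hline\hline
3&5&5&8&44&general\\
4&8&7&16&48&general\\
4&9&6&14&42&general\\
5&13&8&24&42&general\\
5&14&7&22&36&general\\
5&15&6&20&30&general\\
6&18&10&36&38&general\\ \hline
5&12&9&26&48&special\\
6&17&11&38&44&special\\ \hline
\end{tabular}
\end{center}

The invariants in the first three rows were already realized by complete intersections and by Pfaffian surfaces (see \cite{Cat97}). Catanese asks in \cite{Cat16} which degrees occur for canonically embedded surfaces in $\PP^5$. The degrees recorded there are $11,\dots,18$ and $24$, and we know of no earlier example of degree $20$. We do not attempt a classification for arbitrary special positions of the points.

In Section~\ref{s4} we compute $\mu$ and show that each of the last two components meets a component of double covers. We also prove that the second row consists of complete intersections of four quadrics, which answers \cite[Question 4.9]{GGP10}.

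\section{The degree of the general deformation of a finite morphism}\label{s1}

\begin{noname}\label{setup}
{\bf Notation and conventions.} We work over $\CC$.
\begin{enumerate}
\item $X$ is a smooth irreducible projective variety and $\varphi:X\to\PP^N$ is a finite morphism with image $Y$. The degree of a morphism is its degree onto its image, and $n=\deg\varphi$. The normal sheaf $\SN_f$ of a morphism $f$ of smooth varieties is the cokernel of $df$.
\item Finite morphisms from reduced schemes to $\PP^N$ form an algebraic stack with finite stabilizers \cite{AK}. An \'etale chart at $\varphi$ gives a pointed scheme $(M,0)$ and a family $\Phi:\SX\to\PP^N_M$ with $\Phi_0=\varphi$, universal at every point. We choose it equivariant for the finite group $\operatorname{Aut}\varphi$ and shrink $M$ freely. The tangent space at $0$ is $H^0(\SN_\varphi)$, and obstructions lie in $H^1(\SN_\varphi)$ \cite[\S3.4]{Ser}. We call $\varphi$ unobstructed if $M$ is smooth. Being birational and being an embedding are open conditions on $M$, as one sees from the support of $\coker(\SO\to\Phi_*\SO_\SX)$.
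\item A \emph{factorization} of $\varphi$ is a decomposition $X\xrightarrow{g}Z\xrightarrow{\psi}\PP^N$ with $Z$ normal and $g$ finite and surjective. Factorizations correspond to the fields between $\CC(Y)$ and $\CC(X)$, so there are finitely many.
\end{enumerate}
\end{noname}

Over the smooth locus $Z^\circ$ of $Z$ the morphism $g$ is flat, $g_*\SO_X=\SO\oplus\SE_g$ with $\SE_g$ the trace--zero module, and there is an exact sequence
\begin{equation}\label{normalseq}
0\to\SN_g\to\SN_\varphi\to g^*\SN_\psi\to0 .
\end{equation}
Projecting $g_*g^*\SN_\psi$ to its trace--zero part defines a linear map
\[
\Psi_g:H^0(\SN_\varphi)\to H^0(Z^\circ,\SN_\psi\otimes\SE_g).
\]
If $Z=Y$ is smooth, this is the map $\Psi_2$ of \cite{Gon} and \cite{GGP10}.

\begin{lemma}\label{double}
Let $\deg g=2$, with involution $\sigma$ and branch divisor $B\subset Z^\circ$. Over $Z^\circ$, the anti--invariant part of $g_*\SN_\varphi$ maps isomorphically to $\SN_\psi\otimes\SE_g$, and the invariant part is an extension of $\SN_\psi$ by $\SO_B(B)$.
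\end{lemma}

\begin{proof}
Near a ramification point $g$ is given by $w=z^2$, and $\SN_g$ is generated by $\partial/\partial w$ over $\SO_X/(z)$. So $g_*\SN_g=\SO_B(B)$, with trivial action. Now take eigensheaves in \eqref{normalseq}.
\end{proof}

\begin{proposition}\label{limit}
Let $\Phi:\SX\to\PP^N_T$ be a deformation of $\varphi$ over a smooth pointed curve $(T,0)$, with first order class $\nu\in H^0(\SN_\varphi)$. If $\Phi_t$ has degree $e$ for general $t$, then $\varphi$ has a factorization with $\deg g=e$ and $\Psi_g(\nu)=0$.
\end{proposition}

\begin{proof}
We may assume that $\SX$ is smooth over $T$ and $\Phi$ is finite. Let $\SZ$ be the normalization of $\Phi(\SX)$. It is flat over $T$, and $G:\SX\to\SZ$ is finite of degree $e$. The trace divided by $e$ splits $\SO_\SZ\to G_*\SO_\SX$. Let $Z$ be the scheme--theoretic fiber $\SZ_0$ and $g=G_0$. Restricting the splitting, we see that $\SO_Z$ is a direct summand of $g_*\SO_X$. A subring of a normal domain which is a direct summand is a normal domain. Hence $g$ is a factorization. Since $\SZ$ is normal, $G$ is flat over the generic point of $Z$, so $\deg g=e$.

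Along $Z^\circ$ the family $\SZ$ is smooth over $T$. Trivialize $\SX$ and $\SZ$ locally to first order, and let $\theta_\varphi,\theta_g,\theta_\psi$ be the derivatives of the three families of maps. Then $\theta_\varphi=d\psi(\theta_g)+g^*\theta_\psi$. So the image of $\nu$ in $g^*\SN_\psi$ is a pullback, and its trace--zero part vanishes.
\end{proof}

For the converse, call a factorization \emph{simple} if $\deg g\le2$, or if $Z$ is smooth and $H^1(\SN_g)=0$. Every factorization is simple if $X$ is a curve or if $n=2$.

\begin{proposition}\label{persist}
If $g$ is simple and $\Psi_g=0$, then $\deg g$ divides the degree of every small deformation of $\varphi$. Here $\varphi$ may be obstructed.
\end{proposition}

\begin{proof}
Let $\deg g=2$. By Lemma~\ref{double}, an anti--invariant section of $\SN_\varphi$ vanishes on $g^{-1}(Z^\circ)$, whose complement has codimension at least $2$. It is then zero, because $\SN_\varphi$ is the cokernel of an injective map of vector bundles. So $\sigma$ acts trivially on the tangent space of $M$, and hence on $M$ near $0$. Thus $\sigma$ extends to an involution of each $\SX_t$ over $\PP^N$, and $\deg\Phi_t$ is even.

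Now let $Z$ be smooth and $H^1(\SN_g)=0$. By \eqref{normalseq}, $\Psi_g$ is surjective, so $H^0(\SN_\psi\otimes\SE_g)=0$. Under this vanishing, the forgetful map from deformations of $X\to Z\to\PP^N$ to deformations of $\varphi$ is smooth (\cite[Proposition 1.10]{Weh}, in the form given in \cite[Section 2]{BGMR}). By Grothendieck's existence theorem, every deformation of $\varphi$ over $\CC[[t]]$ therefore factors through a deformation of $g$. The assertion follows, since the degree is a constructible function on $M$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\varphi$ be unobstructed and let $e$ be the degree of its general deformation.
\begin{enumerate}
\item There is a factorization with $\deg g=e$ and $\Psi_g=0$. In particular, if $\Psi_g\ne0$ whenever $\deg g>1$, then the general deformation is birational.
\item If all factorizations are simple, then $e=\max\{\deg g:\Psi_g=0\}$, and the condition in \textup{(1)} is also necessary for birationality.
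\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is clear if $M$ is a point. Otherwise let $M'\subset M$ be a dense open set on which the degree is $e$. Choose $\nu$ outside the tangent cone of $M\smallsetminus M'$ and outside the kernels of the finitely many nonzero $\Psi_g$. A smooth curve tangent to $\nu$ meets $M'$, so Proposition~\ref{limit} gives $g$ of degree $e$ with $\Psi_g(\nu)=0$. By the choice of $\nu$, $\Psi_g=0$. Part (2) follows from (1) and Proposition~\ref{persist}.
\end{proof}

\begin{corollary}\label{rank}
Let $\varphi$ be unobstructed, $Y$ smooth and $n\geq2$. Let $K\subset\CC(X)$ be the field generated over $\CC(Y)$ by the images of all $\Psi_2(\nu)$. Then $e$ divides $[\CC(X):K]$. In particular $e=1$ in each of these cases:
\begin{enumerate}
\item some $\Psi_2(\nu)$ has rank at least $n/p$, where $p$ is the least prime factor of $n$;
\item $\Psi_2\ne0$ and there is no field strictly between $\CC(Y)$ and $\CC(X)$.
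\end{enumerate}
\end{corollary}

\begin{proof}
Take $g$ as in Theorem~\ref{criterion}(1). At the generic point $\SN_\psi$ is the pullback of the normal bundle of $Y$, so $\Psi_g=0$ gives $K\subset\CC(Z)$. If some $\Psi_2(\nu)$ has rank $k$, then $[K:\CC(Y)]\ge k+1$. So $K=\CC(X)$ in both cases.
\end{proof}

\begin{remark}
The bound $n/p$ is optimal for every $n$. Put $m=n/p$. Let $Y$ be a smooth plane cubic in $\PP^{3m-1}$ and let $Z\to Y$ be an isogeny of degree $m$. Let $g:X\to Z$ be cyclic of degree $p$, with so many branch points that $H^0(\SN_\psi\otimes\SE_g)=0$. Since $H^1(\SN_g)=H^1(\SN_\psi)=0$, the diagram $X\to Z\to\PP^{3m-1}$ is unobstructed. By the proof of Proposition~\ref{persist}, $\varphi$ is unobstructed and its small deformations have degree divisible by $p$. On the other hand, complete the three coordinates of $\psi$ to a basis of $H^0(\psi^*\SO(1))$ and multiply the new sections by $\epsilon$. This gives a deformation for which $\Psi_2(\nu)$ has rank $m-1$.
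\end{remark}

We now show that the hypothesis in Theorem~\ref{criterion}(2) cannot be dropped.

\begin{theorem}\label{counter}
There is a smooth cyclic triple cover $\pi:X\to Y$ of a smooth fourfold $Y\subset\PP^N$ such that $H^1(\SN_\varphi)=0$ and $\Psi_2=0$, but the general deformation of $\varphi$ is birational.
\end{theorem}

\begin{proof}
\emph{The construction.} We write line bundles additively. On a curve $C$ of genus at least $3$ take a theta characteristic $\xi$, a line bundle $\tau$ with $H^0(\tau)=\CC t\neq0$ and $H^1(\tau)=0$, and a line bundle $\eta$ of very large degree. Let $P=\PP(\SO_C\oplus\eta^{\oplus4})$, with tautological class $\zeta$, be embedded in $\PP^N$ by $|\zeta+\eta|$. Let $\Gamma\simeq C$ be the section given by the quotient $\SO_C$. For the finitely many $j\ge0$ and $D\in\operatorname{Pic}C$ used below, restriction to $\Gamma$ gives
\begin{equation}\label{restr}
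H^i(P,j\zeta+D)\simeq H^i(C,D)\qquad(i>0).
\end{equation}
Line bundles of degree $-2$ or $-4$ on the fibers $\PP^4$ have no cohomology.

Put $A=2\zeta+\xi$. Let $Y=\{F=0\}$ be a smooth member of $|A+\tau|$. The system $|3A|$ is free because $|3\xi|$ is. Let $X$ be the cover $z^3=b$ of $Y$, where $b\in H^0(\SO_Y(3A))$ has smooth zero divisor $B$. Then
\[
\SE_\pi=\SO_Y(-A)z\oplus\SO_Y(-2A)z^2,\qquad \pi_*\SN_\pi=\SO_B(3A)\oplus\SO_B(2A)z .
\]

\emph{The normal bundle of $Y$.} On a fiber, $\SN_{P/\PP^N}$ is a quotient $\SO(1)^{N-4}/\SO$. So its twists by line bundles of fiber degree at most $-2$ have no $H^0$, $H^1$ or $H^2$. Also $H^1(\SN_{P/\PP^N})=0$, since $H^1(\SO_P(1))$, $H^2(\SO_P)$ and $H^2(\ST_P)$ vanish. For $\SN_{Y/P}=\SO_Y(A+\tau)$ we have $H^1(\SO_Y(A+\tau))=0$ and $H^i(\SO_Y(\tau))=H^i(C,\tau)$, while $\SO_Y(\tau-A)$ has no cohomology. It follows that
\[
H^1(\pi^*\SN_{Y/\PP^N})=0,\qquad H^0(\SN_{Y/\PP^N}\otimes\SE_\pi)=\CC\,tz .
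\]

\emph{The normal sheaf of $\pi$.} By \eqref{restr}, $H^1(\SO_Y(3A))=H^2(\SO_Y)=0$, so $H^1(\SO_B(3A))=0$. Since $\SO_Y(-A)$ has no cohomology,
\[
H^1(\SN_\pi)\simeq H^1(\SO_Y(2A))\simeq\coker\bigl(H^1(C,\xi-\tau)\xrightarrow{F|_\Gamma}H^1(C,\omega_C)\bigr).
\]
This space is $\CC$ if $\Gamma\subset Y$ and is $0$ otherwise.

\emph{The special cover.} A general $Y$ containing $\Gamma$ is smooth. Off $\Gamma$ this is Bertini's theorem, and along $\Gamma$ the differential of $F$ consists of four general sections of $\xi+\tau+\eta$. Fix such a $Y$. Extend $b$ to sections $b_i$ on an affine cover of $P$, and write $b_i-b_j=Fc_{ij}$. The equations $F=\epsilon tz$, $z^3=b_i$ define local lifts of $tz$ to $\SN_\varphi$. Two of them differ by the deformation $z^3=b+\epsilon tc_{ij}z$ of $\pi$. So the connecting map of \eqref{normalseq} sends $tz$, up to sign, to the image of $b$ under
\[
H^0(\SO_Y(3A))\to H^1(P,2A-\tau)\xrightarrow{\,t\,}H^1(P,2A)\to H^1(\SO_Y(2A)).
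\]
All three maps are surjective by \eqref{restr}. For general $b$, therefore, $tz$ maps to a generator of $H^1(\SN_\pi)$, while $H^0(\SN_{Y/\PP^N})$ maps to the invariant part $H^1(\SO_B(3A))=0$. Hence $\Psi_2=0$ and $H^1(\SN_\varphi)=0$.

\emph{The general deformation.} Since $H^0(\xi+\tau)\ne0$, we can move $Y$ off $\Gamma$ in $|A+\tau|$. The section $b$ moves along because $H^1(\SO_Y(3A))=0$. The nearby covers have $H^1(\SN_\pi)=0$, hence $\Psi_2\neq0$, and they deform to birational morphisms by Corollary~\ref{rank}. As $M$ is smooth, its general point is birational.
\end{proof}

\section{Deformations of possibly obstructed double covers}\label{s2}

\begin{noname}\label{setup2}
{\bf Notation.} From now on $n=2$ and $Y$ is smooth, with normal bundle $\SN$. We write $\SE$, $B$ and $\sigma$ for the trace--zero module, the branch divisor and the involution, and we put
\[
c=h^0(\SN\otimes\SE),\qquad h=h^1(\SN\otimes\SE).
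\]
Let $U\subset M$ be the fixed locus of $\sigma$. Over $U$, the family $\Phi$ is a family of double covers of smooth subvarieties $Y_u=\SX_u/\sigma$ of $\PP^N$. Let $\SR$ be the space of pairs $(u,[\nu])$ with $u\in U$ and $0\ne\nu\in H^0(\SN_u\otimes\SE_u)$.
\end{noname}

The proof of the next theorem uses the division argument familiar from pitchfork bifurcations. For $h=0$, its conclusions on birationality and embeddings are contained in \cite[Theorem 1.4]{GGP10} and \cite[Theorem 1.5]{GGP13}.

\begin{theorem}\label{obstructed}
Assume $H^1(\SN)=H^1(\SO_B(B))=0$. Then $U$ is smooth, and $\SR$ has dimension at least $\dim U+c-h-1$ at each point $(0,[\nu])$.
\begin{enumerate}
\item Suppose that equality holds at $(0,[\nu])$. Then $M$ has a component of dimension $\dim U+c-h$ through $0$ whose general member is birational, and is an embedding if $\nu$ vanishes nowhere. If $h=0$, then equality holds and $M$ is smooth.
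\item If $c>h$, then $\varphi$ deforms to a birational morphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed the analytic germ of $M$ equivariantly in $H^0(\SN_\varphi)=T^+\oplus T^-$. By Lemma~\ref{double}, $T^-=H^0(\SN\otimes\SE)$, and $H^1(\SN_\varphi)$ is anti--invariant of dimension $h$. If $J$ is the ideal of $M$, the obstruction map embeds $(J/\fm J)^\vee$ equivariantly in $H^1(\SN_\varphi)$. So $J$ is generated by functions $f_1,\dots,f_h$ of $(u,t)\in T^+\oplus T^-$ which are odd in $t$. In particular $U=\{t=0\}$ is smooth. By Lemma~\ref{double} at the point $u$, the space $\SR\subset U\times\PP^{c-1}$ is defined by the $h$ equations $\sum_k v_k\,\partial f_j/\partial t_k(u,0)=0$. This gives the dimension bound and the assertion about $h=0$.

For (1), choose a basis $\nu_1=\nu,\nu_2,\dots,\nu_c$ of $T^-$ and substitute $t=\lambda(1,v_2,\dots,v_c)$. The functions $f_j/\lambda$ are holomorphic in $(u,v,\lambda)$. Every component of their zero locus at the origin has dimension at least $\dim U+c-h$, and the section of this locus by $\lambda=0$ is $\SR$. So each component has exactly that dimension and is not contained in $\lambda=0$. It gives a component of $M$, and it contains an arc through the origin on which $\lambda\not\equiv0$.

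Let $y\in Y$ be a point with $\nu(y)\ne0$. Choose a function $F$ near $(y,0)\in\PP^N\times U$ which vanishes on the family $(Y_u)$ and such that $\nu(F)$ generates $\SE$ at $y$. Regard $F$ as a function on $\PP^N\times M$ independent of $t$. Then $\Phi^*F=\sum t_kw_k$, where $w_k|_X=\nu_k(F)$ by the definition of $\Psi_2$. Over the arc this reads $\Phi^*F=\lambda w$ with $w|_X=\nu(F)$. By Nakayama's lemma, $1$ and $w$ generate $\Phi_*\SO_\SX$ near $(y,0)$. So $\lambda$ kills $\coker(\SO\to\Phi_*\SO_\SX)$ there. Thus, for $\lambda\neq0$, the deformed morphism is a closed embedding over a neighborhood of $y$, and so it is birational. If $\nu$ vanishes nowhere, it is an embedding by the compactness of $Y$.

For (2), we have $\dim M\ge\dim U+c-h>\dim U$. Take an arc in $M$ through $0$ not contained in $U$, let $[\nu]$ be the limit of $[t]$ along it, and apply the previous paragraph.
\end{proof}

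\begin{noname}\label{canonical}
{\bf Canonical double covers.} Let $Y\subset\PP^N$ be a smooth rational surface embedded by a complete series $|H|$ with $H^1(\SO_Y(H))=0$. Let $B\in|2H-2K_Y|$ be smooth, and let $X$ be the double cover branched along $B$. Then $\SE=\omega_Y(-H)$, the surface $X$ is regular, and $\varphi$ is its canonical morphism. Small deformations of $\varphi$ are again canonical morphisms \cite[Lemma 2.4]{GGP10}. We have $H^1(\SN)=0$ because $H^1(\ST_{\PP^N}|_Y)=H^2(\ST_Y)=0$. Put $\SG=\SN^\vee(H)$. In the sequence
\begin{equation}\label{conormal}
0\to\SG\to\Omega_{\PP^N}(1)|_Y\to\Omega_Y(H)\to0
\end{equation}
the middle term has no cohomology, by the Euler sequence. Hence
\begin{equation}\label{dual}
H^i(\SN\otimes\SE)^\vee\simeq H^{2-i}(\SG)\simeq H^{1-i}(\Omega_Y(H)).
\end{equation}
\end{noname}

\begin{corollary}
In the situation of \ref{canonical}, if $H^1(\SO_Y(B))=0$ and $H^2+K_Y^2\le9$, then $X$ deforms to a surface whose canonical map is a finite birational morphism.
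\end{corollary}

\begin{proof}
We have $H^1(\SO_B(B))=0$, and \eqref{dual} gives $c-h\ge-\chi(\Omega_Y(H))=10-K_Y^2-H^2>0$. Apply Theorem~\ref{obstructed}(2).
\end{proof}

\section{Canonical double covers of blown--up planes}\label{s3}

\begin{noname}\label{setup3}
{\bf Notation.} Let $S\subset\PP^2$ consist of $s\geq1$ distinct points. Let $I_k$ be the space of forms of degree $k$ vanishing on $S$, and let $V=H^0(\SO_{\PP^2}(1))$. Let $\beta:Y\to\PP^2$ be the blow--up of $S$, let $L$ be the pullback of a line, and let $E=\sum_{q\in S}E_q$ be the exceptional divisor. We put $H=dL-E$, so that $B\sim(2d+6)L-4E$. Following \cite{GGP10}, we consider the multiplication map
\[
\alpha:V\otimes I_{d-1}\to I_d,\qquad W=\coker\alpha .
\]
\end{noname}

Suppose that $H$ is very ample and that $S$ imposes independent conditions in degree $d-1$. The quotient of $\Omega_Y(H)$ by $\beta^*\Omega_{\PP^2}(H)$ is $\bigoplus\SO_{E_q}(-1)$, which has no cohomology. So \eqref{dual} and the Euler sequence
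\begin{equation}\label{euler}
0\to\beta^*\Omega_{\PP^2}(H)\to V\otimes\SO_Y(H-L)\to\SO_Y(H)\to0
\end{equation}
give, as in \cite[Section 3]{GGP10},
\begin{equation}\label{ch}
H^0(\SN\otimes\SE)=\Hom(\SG,\omega_Y)=W^\vee,\quad h=\dim\ker\alpha,\quad c-h=2s+1-d^2 .
\end{equation}

We will use three known facts about a general set $S$.
\begin{enumerate}
\item[(A)] $H$ is very ample exactly when $(d,s)=(2,1)$, or $d=3$ and $s\le6$, or $d=4$ and $s\le10$, or $d\ge5$ and $s\le\binom{d+2}2-6$ \cite[Proposition 3.2]{GGP10}.
\item[(B)] The system $|aL-mE|$ has the expected dimension if $m=4$ and $a\ge10$, and also if $m=2$ and $s\ge9$ \cite[Theorems 2.4 and 5.2]{CM}. Thus, for $d\ge2$, if $|B|\ne\emptyset$ then $10s<(d+4)(2d+7)$ and $H^1(\SO_Y(B))=0$.
\item[(C)] The map $\alpha$ has maximal rank (\cite{GM}; the result goes back to Gaeta).
\end{enumerate}

We first construct the covers that are missing from \cite{GGP10}. The next proof uses a toric degeneration of the kind studied in \cite{CDM}.

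\begin{lemma}\label{515}
For $15$ general points, $|16L-4E|$ is base--point--free.
\end{lemma}

\begin{proof}
Subdivide the lattice triangle of side $16$ into four triangles of side $8$. This degenerates $(\PP^2,\SO(16))$ to a reduced union of planes $\Pi_0,\dots,\Pi_3$, each polarized by $\SO(8)$, in which $\Pi_j$ meets the central plane $\Pi_0$ in a line $\ell_j$. Sections on the union are quadruples of octics that agree on the $\ell_j$. Let three of the points tend to general points of $\Pi_0$, and four to general points of each other plane, and blow up the corresponding sections of the family. Since $\chi(\SO_Y(16L-4E))=3$, the general fiber has at least three sections. So it suffices to show that the central fiber has exactly three sections and that they have no common zero, for then they extend to the nearby fibers.

For $j\geq1$, the octics on $\Pi_j$ with four quadruple points are the quartic forms in the pencil of conics through those points. They restrict injectively to $\ell_j$. The octics on $\Pi_0$ with three quadruple points are the quartic forms $Q(x,y,z)$ in the conics $x,y,z$ through those points. The Cremona map $(x:y:z)$ sends the $\ell_j$ to general conics $C_j$ through three common points. The pencil on $\Pi_j$ cuts on $\ell_j$ the same series as a general pencil $U_j\subset\langle x,y,z\rangle$. So the space of sections on the central fiber is
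\[
\Theta=\bigcap_{j=1}^3\bigl(C_j\cdot\Sym^2\langle x,y,z\rangle+\Sym^4U_j\bigr),
\]
an intersection of three subspaces of codimension $4$ in the $15$--dimensional space of quartics. If $\Theta$ has no base points in the $(x:y:z)$--plane, then there are none on the blow--up of $\Pi_0$. There are then none on the blow--up of $\Pi_j$ either, since the sections there are pulled back from the base of the conic pencil, onto which $\ell_j$ surjects.

It is thus enough to find one specialization in which the three subspaces keep codimension $4$ and $\Theta$ is a base--point--free space of dimension $3$. Letting the three common points become collinear, we may take
\[
(C_1,C_2,C_3)=(x^2,xy,xz),\quad U_1=\langle y,z\rangle,\quad U_2=\langle y-x,z\rangle,\quad U_3=\langle y,z-x\rangle .
\]
The three conditions now say that $Q$ has no term of degree one in $x$, that $Q(x,0,z)=Q(0,-x,z)$, and that $Q(x,y,0)=Q(0,y,-x)$. They force $Q(0,y,z)\in\langle y^4+z^4,\,y^2z^2\rangle$, and this restriction determines $Q$ up to a multiple of $x^2yz$. Hence
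\[
\Theta=\langle x^4+y^4+z^4,\ x^2y^2+y^2z^2+z^2x^2,\ x^2yz\rangle ,
\]
and these three forms have no common zero.
\end{proof}

\begin{lemma}\label{618}
For $18$ general points, $|18L-4E|$ has a smooth member.
\end{lemma}

\begin{proof}
Eighteen general points are the nodes of an irreducible plane curve of degree $9$ with no other singularities (\cite{AC}; see also \cite[Corollary 3.8]{Tre}). Its strict transform $D\in|9L-2E|$ is smooth of genus $10$. It is not hyperelliptic, because $K_Y+D=6L-E$ is very ample. By (B), $H^1(\SO_Y(D))=H^1(\SO_Y(2D))=0$. So $\SO_D(2D)$ is nonspecial of degree $18$, and all its sections lift to $Y$. If its base divisor contained a divisor $\Delta$ of degree $2$, then $\omega_D(-2D+\Delta)$ would be a $g^1_2$. Hence its general section has simple zeros, and a general member of $|2D|$ is smooth along $D$. It is smooth away from $D$ by Bertini's theorem.
\end{proof}

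\begin{noname}\label{HB}
{\bf Set--up.} We consider the following data, where $r=s-\binom d2$.
\begin{center}\small
\begin{tabular}{c|ccccccc|cc}
$d$&3&4&4&5&5&5&6&5&6\\
$s$&5&8&9&13&14&15&18&12&17\\ \hline
$r$&2&2&3&3&4&5&3&2&2\\
$c$&2&1&3&2&4&6&1&1&1\\
$h$&0&0&0&0&0&0&0&1&2
\end{tabular}
\end{center}
Let $\mathbf A$ be the vector space of homomorphisms on $\PP^2$
\[
\SO(-d)^h\oplus\SO(-d-1)^r\to\SO(1-d)^{d-r}\oplus\SO(-d)^c .
\]
Let $\mathbf A_0$ be the subspace where the constant $c\times h$ block vanishes. Let $\mathbf A^\circ\subset\mathbf A_0$ be the open set where the degeneracy scheme $S$ is finite and reduced. By the Hilbert--Burch theorem, a set of $s$ points comes from $\mathbf A^\circ$ if and only if $I_{d-2}=0$, the points impose independent conditions in degree $d-1$, and $\dim W=c$. When $h=0$, a general set of $s$ points does so by (C). We write the $c\times r$ block of linear forms as $x_0A_0+x_1A_1+x_2A_2$, where $A_j:R\to W$ and $R=\CC^r$.
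\end{noname}

\begin{lemma}\label{good}
In each case of \ref{HB}, $\mathbf A^\circ$ is nonempty and its general member satisfies:
\begin{enumerate}
\item $H$ is very ample;
\item $H^1(\SO_Y(B))=0$ and $|B|$ has a smooth member;
\item $I_d\to\fm_q/\fm_q^3$ is surjective for each $q\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=0$. Then (1) is (A), and (2) follows from (B), \cite[Proposition 3.4]{GGP10} and Lemmas~\ref{515} and~\ref{618}. For (3), the other $s-1\le\binom{d+2}2-6$ general points impose independent conditions on the forms of degree $d$ with a triple point at $q$.

Let $(d,s)=(5,12)$ or $(6,17)$. The conditions are open, so one example suffices. Take smooth curves $f=0$ and $g=0$ of degrees $d-2$ and $4$ meeting transversally, and let $o$ be one of their common points. Let $S$ consist of the other common points, a general point $b$ of $g=0$ and, if $d=6$, a general point $a$ of $f=0$. By the Cayley--Bacharach theorem, $I_{d-1}\subset(f,g)$. Writing $V_q$ for the linear forms vanishing at $q$, we get $I_{d-2}=0$ and
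\[
I_4=fV_b\oplus\CC g\quad(d=5),\qquad I_5=fV_b\oplus gV_a\quad(d=6).
\]
So $S$ imposes independent conditions in degree $d-1$, and $\ker\alpha$ has dimension $1$ or $2$ respectively. Hence $\dim W=1$ and $S$ comes from $\mathbf A^\circ$. The space $I_{d-1}$ generates $\fm_q$ at each $q\in S$, which gives (3). For a set imposing independent conditions in degree $d-1$, $H$ is very ample unless $d$ of the points are collinear \cite{DG}. The smooth quartic $g=0$ contains every point of $S$ except $a$, so (1) holds.

For (2), let $F_1$ and $F_2$ be the strict transforms of $f=0$ and $g=0$. If $d=5$, then $B\sim4F_2$ and $H^1(\SO_Y(F_2))=0$. For $j\ge2$, the bundle $\SO_{F_2}(jF_2)$ has degree at least $8$ on a curve of genus $3$. So $H^1(\SO_Y(jF_2))=0$ for all $j\ge1$, and $|4F_2|$ is free.

If $d=6$, let $\Lambda$ be the strict transform of the line $ab$ and let $D=\Lambda+F_1+F_2$, so that $B\sim2D$. Starting from $0$, add successively $\Lambda,F_1,F_2,F_1,F_2,\Lambda$, and restrict each partial sum to the curve added last. We obtain
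\[
\SO_\Lambda(-1),\quad\omega_{F_1}(o-2a),\quad\omega_{F_2}(2o-2b),\quad\omega_{F_1}(3o-3a),
\]
and then bundles of degree $5$ on $F_2$ and $10$ on $\Lambda$. All are nonspecial, as $a$ and $b$ are general. So $H^1$ vanishes for $D$, $B-\Lambda$ and $B$. Adding to $D$ first $\Lambda$ and then either $F_i$ gives degrees $4$ and $7$, so $H^1$ also vanishes for $B-F_1$ and $B-F_2$. Since $B\cdot F_i=8$ and $B\cdot\Lambda=10$, the system $|B|$ has no base point on $D$, and hence none at all.
\end{proof}

To obtain embeddings we must know where an element $\nu\in W^\vee=\Hom(\SG,\omega_Y)$ vanishes. Let $y\in Y\smallsetminus E$, and choose coordinates with $\beta(y)=(1:0:0)$. The fiber $\SG_y$ is the space of forms in $I_d$ singular at $y$. The Koszul complex of $x_1,x_2$ is
\[
0\to\SO_Y\to\SO_Y(L)^2\to\SO_Y(2L)\to\CC_y\to0 .
\]
Tensored with $\SG$, it gives an iterated connecting map $\delta_y:\SG_y\to H^2(\SG)=W$. The analogous map for $\omega_Y$ is an isomorphism, since $H^1(\omega_Y(2L))=H^2(\omega_Y(L))=0$. By functoriality, the value of $\nu$ at $y$ is therefore the linear form $\nu\circ\delta_y$.

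\begin{lemma}\label{formula}
Suppose that $F,F_i,F_{ij}\in I_d$ satisfy
\begin{equation}\label{relations}
x_0F+x_1F_1+x_2F_2=0,\qquad x_0F_i+x_1F_{i1}+x_2F_{i2}=0\quad(i=1,2).
\end{equation}
Then $F\in\SG_y$ and, up to a sign independent of $F$, $\delta_y(F)$ is the class of $F_{12}-F_{21}$.
\end{lemma}

\begin{proof}
We have $x_0^2F\in(x_1,x_2)^2$, so $F\in\SG_y$. The tensor $x_0(x_0\otimes F+x_1\otimes F_1+x_2\otimes F_2)$ is a global section of $\Omega_{\PP^N}(1)|_Y(2L)\subset I_d\otimes\SO_Y(2L)$ with value $F$ at $y$. Up to sign, its image in $\Omega_Y(H+2L)$ is
\[
\vartheta=x_0(F\,dx_0+F_1\,dx_1+F_2\,dx_2)\in H^0\bigl(\beta^*\Omega_{\PP^2}(H+2L)\otimes\fm_y\bigr).
\]
Tensor \eqref{conormal} with the Koszul complex. The connecting maps send $F$ and $\vartheta$ to the same class in $H^1(\SG(2L)\otimes\fm_y)$, up to sign. So $\pm\delta_y(F)$ is the image $\partial\vartheta\in H^1(\beta^*\Omega_{\PP^2}(H))=W$ of $\vartheta$ under the Koszul connecting map.

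To compute $\partial\vartheta$, tensor \eqref{euler} with the Koszul complex. We have $-\vartheta=x_1\vartheta_1+x_2\vartheta_2$, where
\[
\vartheta_j=F_j\,dx_0+F_{1j}\,dx_1+F_{2j}\,dx_2\in V\otimes I_d .
\]
Contraction with the Euler field sends $(\vartheta_1,\vartheta_2)$ to $(-x_2G,\,x_1G)$, where $G=F_{12}-F_{21}$. This pair is the Koszul image of $G\in H^0(\SO_Y(H))$, so $\partial\vartheta=\pm[G]$.
\end{proof}

\begin{proposition}\label{nowhere}
In each case of \ref{HB}, for a general member of $\mathbf A^\circ$, a general $\nu\in H^0(\SN\otimes\SE)$ vanishes nowhere on $Y$.
\end{proposition}

\begin{proof}
\emph{Points outside $E$.} Consider the map
\[
\kappa:V\otimes R\to\textstyle\bigwedge^2V\otimes W,\qquad l\otimes\rho\mapsto\sum_j(l\wedge x_j)\otimes A_j\rho ,
\]
which does not depend on the coordinates. It is the map behind Strassen's commutator equations (see \cite{Ott}). We claim that the image of $\delta_y$ contains every $w\in W$ with $(x_1\wedge x_2)\otimes w\in\operatorname{im}\kappa$.

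For such a $w$ there are $\rho_0,\rho_1,\rho_2\in R$ with
\[
A_1\rho_0=A_0\rho_1,\qquad A_2\rho_0=A_0\rho_2,\qquad w=A_2\rho_1-A_1\rho_2 .
\]
The syzygy $\rho_i$ can be written as $\sum_jx_jG_{ij}=0$, with $G_{ij}\in I_d$ of class $A_j\rho_i$. Then $G_{01}-G_{10}=x_0C_0+x_1C_1+x_2C_2$ with $C_j\in I_{d-1}$. Add the trivial syzygy $(x_1C_0,-x_0C_0,0)$ to $(G_{0j})$, and add $(x_1C_1+x_2C_2,-x_0C_1,-x_0C_2)$ to $(G_{1j})$. This achieves $G_{01}=G_{10}$, and it changes neither $G_{02}$ nor any class in $W$. In the same way we achieve $G_{02}=G_{20}$. The three syzygies now have the form \eqref{relations}, and Lemma~\ref{formula} proves the claim. Consequently
\begin{equation}\label{bound}
\dim\{\nu:\nu(y)=0\}\le\dim\coker\kappa\qquad\text{for every }y\notin E .
\end{equation}

If $r=c\ge2$ and $A_0$ is the identity, the displayed equations show that $\kappa$ is bijective exactly when $A_2A_1-A_1A_2$ is. This holds when $A_1$ is diagonal with distinct entries and $A_2$ is a cyclic permutation matrix. So $\kappa$ is bijective for a general square block of size at least $2$. Adding columns or deleting rows preserves surjectivity, so $\kappa$ is surjective in all our cases except $(5,15)$. In those cases no $\nu\ne0$ vanishes outside $E$. For $(5,15)$ we have $(r,c)=(5,6)$. Adding a row preserves injectivity, so $\dim\coker\kappa=3$. By \eqref{bound}, the $\nu$ that vanish somewhere outside $E$ form a set of dimension at most $2+3<6$.

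\emph{Points of $E$.} Let $q\in S$. The conormal sequence of the line $E_q\subset Y\subset\PP^N$, twisted by $H$, is
\[
0\to\SG|_{E_q}\to(I_d\cap\fm_q^2)\otimes\SO_{E_q}\to\SO_{E_q}(2)\to0 ,
\]
where a form is sent to its quadratic part at $q$. By Lemma~\ref{good}(3) this map is onto on global sections, so $\SG|_{E_q}\simeq\SO(-1)^2\oplus\SO^{N-4}$. Since $\omega_Y|_{E_q}=\SO(-1)$, the restriction $\nu|_{E_q}$ is either zero or nowhere zero.

Suppose that $\nu$ vanishes on all of $E$. Then, as a linear form on $H^2(\SG)$, it factors through $H^2(\SG(E))$. But $H^2(\SG)\to H^2(\SG(E))$ factors through $H^1(\beta^*\Omega_{\PP^2}(H+E))=H^1(\Omega_{\PP^2}(d))=0$. So $\nu=0$. Hence there is some $q\in S$ for which the restriction map $\nu\mapsto\nu|_{E_q}$ is nonzero.

Since $c$ is constant, this is an open condition on the variety $\Sigma$ of pairs $(A,q)$, with $A\in\mathbf A^\circ$ as in Lemma~\ref{good} and $q\in S$. The variety $\Sigma$ is finite and \'etale over an open subset of $\mathbf A^\circ$, so it only remains to see that $\Sigma$ is irreducible. Consider the triples $(A,q,[k])$ with $A\in\mathbf A_0$ and $A(q)k=0$, $k\neq0$. Those for which $k$ has a nonzero component in $R$ form a vector bundle over an irreducible variety, since $A\mapsto A(q)k$ is then surjective. The other triples exist only if $h>0$. They impose $d-r=h+2$ conditions on $A$ while $(q,[k])$ has $h+1$ parameters, so they do not dominate $\mathbf A_0$. Thus $\Sigma$ is irreducible.
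\end{proof}

\begin{theorem}\label{general}
Let $S$ be general. Assume that $H$ is very ample, and let $\varphi$ be any smooth canonical double cover of $Y$.
\begin{enumerate}
\item If $(d,s)$ is one of
\[
(3,5),\ (4,8),\ (4,9),\ (5,13),\ (5,14),\ (5,15),\ (6,18),
\]
then $\varphi$ is unobstructed and its general deformation is a canonical embedding.
\item If $(d,s)=(3,6)$ or $(4,10)$, then $\varphi$ is unobstructed and its general deformation is birational but not an embedding.
\item In all other cases every small deformation of $\varphi$ has degree $2$.
\end{enumerate}
Such covers exist for all nine pairs in \textup{(1)} and \textup{(2)}.
\end{theorem}

\begin{proof}
In case (1) the cover exists by Lemma~\ref{good}, and $H^1(\SN)=H^1(\SO_B(B))=0$ and $h=0$. So the assertion follows from Theorem~\ref{obstructed} and Proposition~\ref{nowhere}. Case (2) is \cite[Corollary 3.5, Theorem 3.14 and Remark 3.15]{GGP10}.

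Since the cover exists, (B) gives $10s<(d+4)(2d+7)$. For $d\ge7$ the right side is less than $5d^2$, so $2s<d^2$. For $d\le6$, this inequality and (A) show that the pairs with $2s\ge d^2$ are exactly the nine above. So $2s<d^2$ in case (3). Then $S$ imposes independent conditions in degree $d-1$, and (C) and \eqref{ch} give $c=0$. Proposition~\ref{persist} now applies.
\end{proof}

\begin{theorem}\label{special}
Let $(d,s)=(5,12)$ or $(6,17)$, and let $S$ come from a general member of $\mathbf A^\circ$. Then $Y$ has smooth canonical double covers. Each of them is obstructed and deforms to a canonical embedding.
\end{theorem}

\begin{proof}
By Lemma~\ref{good} the covers exist and $H^1(\SN)=H^1(\SO_B(B))=0$. Since $c=1$, the space $\SR$ is the locus in $U$ where $H^0(\SN_u\otimes\SE_u)\neq0$. Let the matrix of $S$ vary in a small neighborhood in the whole space $\mathbf A$. The surface $Y$, its embedding and $B$ deform along with it, so we get a map from this neighborhood to $U$. For a nearby matrix, $\coker\alpha$ is the cokernel of the constant $1\times h$ block. By \eqref{ch}, the preimage of $\SR$ is therefore $\mathbf A_0$, which has codimension $h$. As $U$ is smooth, $\SR$ has codimension at least $h$ at $0$.

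So Theorem~\ref{obstructed}(1) applies, and by Proposition~\ref{nowhere} it gives a component of $M$ whose general member is an embedding. At a point of $U\smallsetminus\SR$ the tangent space of $M$ has no anti--invariant part, so $U$ is a second component. Hence $M$ is singular at $0$.
\end{proof}

\section{Consequences for the moduli of surfaces of general type}\label{s4}

For the covers in \ref{HB} we have $p_g=\binom{d+2}2-s$, $q=0$ and $c_1^2=2(d^2-s)$. A small deformation of $\varphi$ is a small deformation of $X$ together with a basis of its canonical series up to a scalar. So each component of $M$ gives a component of the moduli space of surfaces, of dimension smaller by $\dim\mathrm{PGL}_{N+1}$.

\begin{proposition}\label{dimension}
The moduli components of canonically embedded surfaces given by Theorems~\ref{general}\textup{(1)} and~\ref{special} have dimension $\mu=d^2+15d+20-6s$. The double covers parameterized by $U$ depend on $\mu_2=2d^2+15d+19-8s$ moduli.
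\end{proposition}

\begin{proof}
The count is that of \cite[Proposition 4.7]{GGP10}. By Lemma~\ref{double}, $\dim U=h^0(\SO_B(B))+h^0(\SN)$. Here $h^0(\SO_B(B))=(d+4)(2d+7)-10s-1$ and $h^0(\SN)=\dim\mathrm{PGL}_{N+1}+2s-8$. This gives $\mu_2$. By Theorem~\ref{obstructed}, $\mu=\mu_2+c-h$, and we conclude by \eqref{ch}.
\end{proof}

The next result recalls the two intersecting components that Horikawa found for numerical quintics \cite{Hor}.

\begin{theorem}
Let $(p_g,q,c_1^2)=(9,0,26)$, respectively $(11,0,38)$. The moduli space has a component of dimension $48$, respectively $45$, whose general member has a canonical morphism of degree $2$. This component meets a component of dimension $48$, respectively $44$, whose general member is canonically embedded.
\end{theorem}

\begin{proof}
Let $(d,s)=(5,12)$, respectively $(6,17)$. The pairs $(S,B)$ with $H$ very ample, $H^1(\SO_Y(H))=H^1(\SO_Y(B))=0$ and $B$ smooth form an irreducible family. Its general member has $c=0$, so $M=U$ there, and the family dominates a moduli component of dimension $\mu_2$. The family also contains the covers of Theorem~\ref{special}, which lie on the component of dimension $\mu$ in Proposition~\ref{dimension}.
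\end{proof}

We end by identifying the component obtained for $(d,s)=(4,8)$.

\begin{theorem}
For $(d,s)=(4,8)$, the general deformation of $\varphi$ embeds the surface in $\PP^6$ as a complete intersection of four quadrics.
\end{theorem}

\begin{proof}
Let $\SI$ be the ideal sheaf of $Y$. The generator $\nu:\SI/\SI^2\to\SE$ is surjective by Proposition~\ref{nowhere}. So $\SJ=\ker(\SI\to\SE)$ defines a double structure $\widetilde Y$ on $Y$. By the proof of \cite[Proposition 1.4]{GGP13}, $\widetilde Y$ is the flat limit of the surfaces $\Phi_t(\SX_t)$ along any curve in $M$ tangent to $\nu$. Complete intersections form an open set of the Hilbert scheme, so it suffices to prove that $\widetilde Y$ is cut out by four quadrics. A quadric $Q$ through $Y$ contains $\widetilde Y$ exactly when $\nu(Q)\in H^0(\SE(2H))=H^0(\SO_Y(L))=V$ is zero.

Let $y=(1:0:0)$ be the ninth base point of the pencil $I_3=\langle f,g\rangle$. We may write $f=x_1f_1+x_2f_2$ and $g=x_1g_1+x_2g_2$, with $f_1=g_2=1$ and $f_2=g_1=0$ at $y$. The quartic $k=f_1g_2-f_2g_1$ satisfies $k(y)=1$ and
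\begin{equation}\label{k}
x_1k=g_2f-f_2g,\qquad x_2k=f_1g-g_1f .
\end{equation}
So $k\in I_4$, and its class spans $W$. We take $a_i=x_if$, $b_i=x_ig$ and $k$ as coordinates on $\PP^6$. In the chart $k=1$, the point $y$ is the origin, $a_0,b_0$ are local coordinates on $Y$, and $\SG_y=\langle a_1,a_2,b_1,b_2\rangle$.

By \eqref{k}, $x_0^2f\equiv x_1k$ and $x_0^2g\equiv x_2k$ modulo $\langle x_1,x_2\rangle VI_3$. Apply Lemma~\ref{formula} to $F=x_iC$, for $i=1,2$ and $C=f,g$, taking $F_i=-x_0C$ and $F_{3-i}=0$. After scaling $\nu$, we find at $y$
\[
\nu(a_1)=\nu(b_2)=0,\qquad \nu(b_1)=-\nu(a_2)=1 .
\]
The quadrics $Q_{ij}=a_ib_j-a_jb_i$ contain $Y$ and are singular at $y$. The linear part of $\nu(Q_{ij})$ at $y$ is obtained by differentiating $Q_{ij}$ in the normal direction just computed. It is $a_0$ for $Q_{01}$, $b_0$ for $Q_{02}$, and $0$ for $Q_{12}$. Since the $\nu(Q_{ij})$ are linear forms on $\PP^2$, we get $\nu(Q_{12})=0$, and $\nu(Q_{01}),\nu(Q_{02})$ span the forms vanishing at $y$.

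Multiplying \eqref{k} by $f$ and by $g$ gives quadrics through $Y$ with linear parts $a_1,a_2,b_1,b_2$ at $y$. Take the three combinations with linear parts $a_1$, $b_2$ and $a_2+b_1$. Their images under $\nu$ vanish at $y$. So, after we correct them by multiples of $Q_{01}$ and $Q_{02}$, they contain $\widetilde Y$. They cut out a threefold smooth at $y$, in which $\widetilde Y$ is locally the divisor $2Y$. On this threefold $Q_{12}$ has quadratic part $b_1^2\ne0$. Hence these three quadrics and $Q_{12}$ generate $\SJ$ at $y$.

The four quadrics give a map $\SO_Y(-2H)^4\to\SJ/\SI\SJ$ which is an isomorphism at $y$. The target is an extension of $\ker\nu$ by $\SE^2$, so it is locally free of rank $4$ with determinant $\det\SN^\vee\otimes\SE=\SO_Y(-8H)$. The determinant of the map is therefore a nonzero constant, and the quadrics generate $\SJ$ along all of $Y$. Thus $\widetilde Y$ is open and closed in their intersection. An intersection of four hypersurfaces in $\PP^6$ is connected, so it equals $\widetilde Y$.
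\end{proof}

\end{document}
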